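\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\AJ}{AJ}

\title{The universal Brill--Noether loci over the Torelli space\\ have sections only in the classical cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

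\begin{document}
\maketitle

\begin{abstract}
For $g\ge 3$, we determine all pairs $(r,d)$ for which a line bundle of degree $d$ with more than $r$ independent sections can be chosen continuously over some finite cover of the genus $g$ Torelli space. They are the pairs supplied by Riemann--Roch, the trivial bundle, the canonical bundle and the odd theta characteristics. In particular, for $1\le d\le g-2$ there is no continuous choice of $d$ points on the fibers of the universal surface bundle, even if the points may collide. For $d=1$ and $g\ge4$ this is a theorem of Chen and Chen--Salter. We also prove that, over a finite cover of the moduli space, every continuous section of the theta divisor is homotopic to an odd theta characteristic.
\end{abstract}

\section{Introduction}

Which geometric objects can be chosen continuously on all Riemann surfaces of a given genus? For a single point, this is the section problem for the universal surface bundle, or equivalently the splitting problem for the Birman exact sequence. The natural constructions on a Riemann surface, however, produce divisors whose points collide, and often they produce only a divisor class. In this article we solve the section problem for effective divisor classes of every degree and every rank.

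Let $S_g$ be a closed oriented surface of genus $g$, with mapping class group $\Mod_g$ and Teichm\"uller space $\T_g$. The \emph{Torelli group} $\I_g$ is the kernel of the action of $\Mod_g$ on $H_1(S_g;\Z)$, and $\T_g/\I_g$ is the \emph{Torelli space}. Let $\Pic^d\to\T_g$ be the bundle whose fiber over $X$ is the torus of holomorphic line bundles of degree $d$ on $X$. For $\Gamma<\Mod_g$, a \emph{$\Gamma$-family of degree $d$} is a continuous $\Gamma$-equivariant section $L$ of $\Pic^d$. The dependence of $L(X)$ on $X$ need not be holomorphic.

Our main theorem is the following.

\begin{thm}[\bf Topological Brill--Noether theorem]\label{main}
Let $g\ge3$, let $\Gamma<\I_g$ have finite index, and let $L$ be a $\Gamma$-family of degree $d$.

(1) If $d\notin\{0,\,g-1,\,2g-2\}$, then $h^0(L(X))=\max(0,d-g+1)$ for some $X$.

(2) If $d=g-1$, then $h^0(L(X))\le1$ for some $X$.
\end{thm}

For $r\ge0$, the \emph{universal Brill--Noether locus} $\mathcal W^r_d\subset\Pic^d$ consists of the line bundles with $h^0>r$. In every degree $d$, a $(2g-2)$-th root of the $d$-th power of the canonical bundle $K$ is a family for a finite index subgroup of $\Mod_g$. So is an odd theta characteristic, and it always has a section. Theorem \ref{main} is therefore sharp in every genus and degree.

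\begin{cor}[\bf Sections of the Brill--Noether loci]\label{BN}
For $g\ge3$, the locus $\mathcal W^r_d$ has a continuous section over some finite cover of the Torelli space if and only if
\[
r\le d-g\qquad\text{or}\qquad (r,d)\in\{(0,0),\ (0,g-1),\ (g-1,2g-2)\}.
\]
The same holds for finite orbifold covers of the moduli space.
\end{cor}

For example, every Riemann surface of genus $g$ carries a pencil of degree $\lfloor (g+3)/2\rfloor$, but a continuous choice of a pencil requires degree at least $g+1$.

A \emph{$d$-valued section} of a surface bundle is a continuous section of its fiberwise $d$-th symmetric power. It chooses $d$ unordered points on each fiber, with multiplicities allowed.

\begin{cor}[\bf No multivalued sections of small degree]\label{points}
For $1\le d\le g-2$, the universal surface bundle has no $d$-valued section over any finite cover of the Torelli space or of the moduli space.
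\end{cor}

\begin{remark}
For $g=3,4$, an odd theta characteristic has $h^0=1$ by Clifford's theorem, so it defines a $(g-1)$-valued section and Corollary \ref{points} is sharp. For all $g$, the zeros of a holomorphic $1$-form with prescribed $A$-periods define a $(2g-2)$-valued section over the Torelli space.
\end{remark}

Over finite covers of the moduli space, we also identify the exceptional families up to homotopy.

\begin{thm}[\bf Classification of sections of the theta divisor]\label{theta}
Let $g\ge3$ and let $\Gamma<\Mod_g$ have finite index. Let $L$ be a $\Gamma$-family of degree $g-1$ with $h^0(L(X))>0$ for all $X$. Then $L$ is homotopic, through $\Gamma$-families, to an odd theta characteristic.
\end{thm}

For divisors, as opposed to divisor classes, we leave the exact threshold open.

\begin{que}[\bf The least degree of a multivalued section]
For $g\ge5$, is there a $(g-1)$-valued section over some finite cover of the Torelli space?
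\end{que}

\medskip\noindent{\large\bf Earlier work}\medskip

The case $d=1$, $g\ge4$ of Corollary \ref{points} was claimed by Mess \cite{Mess}. Chen \cite{Chen} found the error in his argument and proved the statement for $\I_g$, and Chen--Salter \cite{CS} proved it for subgroups of finite index. Their theorem also excludes a continuous choice of $d$ \emph{distinct} points, since such a choice yields a section over a finite cover. That reduction fails once points can collide. Hain \cite{Hain11} proved a profinite nonsplitting theorem. Luo--Watanabe \cite{LW} reached genus $3$ for the finite index subgroups of $\Mod_g$ that contain the Johnson kernel. All of these results concern the fundamental group of the fiber, which becomes abelian in a symmetric power.

Over the moduli space itself, the degree of a family is subject to a divisibility condition; see \cite{Mestrano} for the algebraic theory and \cite{Morita} for the topological theory. This condition disappears on finite covers. For algebraic sections with level structure see \cite{Hain95}, and for recent work on holomorphic sections of the Picard bundle and the theta divisor see \cite{FP,BFP}.

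We borrow several ideas. Degeneration to chains of elliptic curves is a standard tool of Brill--Noether theory \cite{EH,Welters}. Tori of nested bounding pair maps were studied through Abel--Jacobi maps by Church--Farb \cite{CF}. Disk pushing subgroups are used in \cite{Mess,Chen,CS}, and Putman--Wieland \cite{PW} related virtual abelianizations to the homology of finite covers of surfaces.

\medskip\noindent{\large\bf Strategy of the proof of Theorem \ref{main}}\medskip

A continuous family has no limit at a nodal curve, but its homotopy class can still be computed there. We degenerate a whole closed manifold of curves to chains, and move the nodes around the elliptic components. If a certain determinant is nonzero, a degree argument makes $L$ general on all these components at once. The determinant involves an unknown homomorphism $\Gamma\to H_1(S_g;\Q)$. In Section \ref{s:BP} we show that on bounding pair maps this homomorphism factors through the Johnson homomorphism. In Section \ref{s:det} we find a chain with nonzero determinant. This proves part (2).

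For part (1), we start the chain with a curve of genus two. The elliptic components then use up $d-1$ points of an effective divisor, and the last point gives a section of a genus two bundle. In Section \ref{s:two} we obstruct this section in a $3$-step nilpotent quotient of the surface group.

\section{The proof of Theorem \ref{main}}

Let $g\ge3$ and $S=S_g$. Write $H_\Z$, $H$ and $H_\R$ for the first homology of $S$ over $\Z$, $\Q$ and $\R$. Let $\langle\ ,\ \rangle$ be the intersection form and $\omega\in\wedge^2H$ the symplectic element. We write line bundles additively. The Abel--Jacobi map identifies $\Pic^0$ equivariantly with $\T_g\times\TT$, where $\TT=H_\R/H_\Z$.

\subsection{Background}

Let $f$ be a homomorphism from a finite index subgroup of a group $G$ to a rational vector space. For any $\gamma\in G$ we put $f(\gamma)=f(\gamma^k)/k$, with $k$ sufficiently divisible. This extension of $f$ is additive on commuting elements.

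Johnson \cite{J80,J83,J85} proved that $\I_g$ is finitely generated and that the Johnson homomorphism is an isomorphism
\[
\tau:H_1(\I_g;\Q)\to \wedge^3H/(\omega\wedge H).
\]
A bounding pair map $T_aT_b^{-1}$ has image $[a]\wedge\sum x_i\wedge y_i$. Here $x_i,y_i$ is a symplectic basis for the handles on one side of $a\cup b$, and $a$ is oriented according to that side.

Let $\Sigma\subset S$ be a subsurface of genus at least $2$ whose boundary is one essential curve. Collapsing the boundary gives a closed surface $C$ with a marked point $y$. The Torelli group $\I(\Sigma)<\I_g$ is a central extension of the Torelli group $\I(C,y)<\Mod(C,y)$ by the boundary twist $T_\partial$. The \emph{disk pushing subgroup} $\PP(\Sigma)$ is the preimage of the point pushing subgroup $\pi_1(C,y)$. It is the fundamental group of the unit tangent bundle of $C$; see \cite[Chapter 4.2]{FM}.

\begin{lem}[\bf Superrigidity]\label{super}
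Let $G$ be a finitely generated group mapping onto a finite index subgroup of $\Sp_{2n}(\Z)$, where $n\ge2$. Let $U$ be a finite dimensional $\Q$-representation of $G$ on which the kernel acts through a finite group. Then a finite index normal subgroup of $G$ acts on $U$ through an algebraic representation of $\Sp_{2n}$.
\end{lem}
\begin{proof}
By Selberg's lemma, a finite index subgroup of $G$ has torsion-free image in $\mathrm{GL}(U)$. Its action therefore factors through a finite index subgroup of $\Sp_{2n}(\Z)$. A representation of such a group agrees with an algebraic one on a finite index subgroup \cite[Theorem 16.2]{BMS}.
\end{proof}

\subsection{Homomorphisms on bounding pair maps}\label{s:BP}

We do not need to know the abelianization of $\Gamma$. It is enough to control the classes of bounding pair maps and separating twists.

\begin{lem}\label{cover}
Let $\Sigma$ and $C$ be as above. Let $f$ be a homomorphism from a finite index subgroup of $\I(\Sigma)$ to a finite dimensional rational vector space $U$. Then $f(T_\partial)=0$, so the restriction of $f$ to disk pushes induces a linear map $H_1(C';\Q)\to U$ for some finite characteristic cover $\varpi:C'\to C$. This map has the form
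\[
A\varpi_*+\eta ,\qquad A\in\operatorname{Hom}(H_1(C;\Q),U),
\]
where $\eta$ is invariant under a finite index subgroup of $\Mod(C,y)$ and kills all lifts of nonseparating simple closed curves. In particular, $f(P)=A[\gamma]$ if $P\in\PP(\Sigma)$ lies over a nonseparating simple loop $\gamma$.
\end{lem}
\begin{proof}
Every finite cover of the unit tangent bundle of $C$ has nonzero Euler number, so its fiber is torsion in homology. Thus $f(T_\partial)=0$.

Let $\mathcal V\subset H_1(C';\Q)$ be the subspace of classes with finite $\I(C,y)$-orbit. A homomorphism to $U$ is conjugation invariant, so the coordinates of $f$ are Poincar\'e dual to elements of $\mathcal V$. Lemma \ref{super}, applied to $\Mod(C,y)$, gives an algebraic representation $\rho$ on $\mathcal V$.

Let $a$ be an oriented nonseparating curve on $C$, and let $n_a$ be the degree of each component $\tilde a$ of $\varpi^{-1}(a)$. For sufficiently divisible $k$, the twist $T_a^k$ acts on $H_1(C';\Q)$ as $1+kN_a$, where, up to the sign convention for twists,
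\[
N_ax=\frac1{n_a}\sum_{\tilde a}\langle x,\tilde a\rangle\,\tilde a .
\]
So on $\mathcal V$, the operator $N_a$ is the image of $\langle\,\cdot\,,a\rangle a$ under $d\rho$. Let $c$ be a curve crossing $a$ once, at a point $z$. Then $N_a$ and $N_c$ generate an action of $\mathfrak{sl}_2$ on $\mathcal V$. Since $N_a^2=0$, all its irreducible summands have dimension at most $2$. Hence
\begin{equation}\label{sl2}
N_aN_cN_a=-N_a\quad\text{on }\mathcal V .
\end{equation}

Give the functions on $\varpi^{-1}(z)$ the standard inner product. Let $E_a$ (resp.\ $E_c$) be the orthogonal projection that averages along the lifts of $a$ (resp.\ $c$). Let $\tilde a_\zeta$ be the lift of $a$ through $\zeta\in\varpi^{-1}(z)$. Fix $x\in\mathcal V$, and define
\[
w(\zeta)=\frac{\langle x,\tilde a_\zeta\rangle}{n_a},\qquad \iota(w')=\frac1{n_a}\sum_\zeta w'(\zeta)\,\tilde a_\zeta .
\]
Then $E_aw=w$, $N_ax=\iota(w)$ and $\langle x,\iota(w')\rangle=(w,w')$. Counting intersection points gives $N_aN_cN_ax=-\iota(E_aE_cw)$. Pairing \eqref{sl2} with $x$, we get $(w,E_cw)=(w,w)$, and so $E_cw=w$.

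The loop $a$ and the simple loops crossing it once at $z$ generate $\pi_1(C,z)$. Therefore $w$ is constant. Let $x_0$ be the average of $x$ over the deck group; it is dual to a class pulled back from $C$. We have shown that $x-x_0\in\mathcal V$ has zero intersection with every lift of every nonseparating curve. It is then killed by every $N_a$, hence fixed by $\rho$, hence fixed by a finite index subgroup of $\Mod(C,y)$. The decomposition $x=x_0+(x-x_0)$ proves the lemma.
\end{proof}

\begin{prop}\label{BP}
Let $u$ be a homomorphism from a finite index subgroup $\Gamma<\I_g$ to a rational vector space. Then $u$ vanishes on separating twists, and there is a linear map $\alpha$ on $\wedge^3H/(\omega\wedge H)$ such that $u(P)=\alpha(\tau(P))$ for every bounding pair map $P$.
\end{prop}
\begin{proof}
A separating curve has a side of genus at least $2$, so the first statement follows from Lemma \ref{cover}.

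Since $\I_g$ is finitely generated, we may assume that $\Gamma$ is normal in $\Mod_g$, and $U=H_1(\Gamma;\Q)$ is finite dimensional. By our convention, each $\gamma\in\I_g$ has a class $[\gamma]\in U$. The natural map $U^{\I_g}\to H_1(\I_g;\Q)$ is an isomorphism. So it suffices to show that $[P]$ is $\I_g$-invariant. Every bounding pair map is a product of commuting ones of genus one, so assume that the curves of $P$ bound a two-holed torus $Y$.

Let $\rho$ be the algebraic representation on $U$ given by Lemma \ref{super}. For $\phi\in\Mod_g$ with symplectic image $\bar\phi$, put $\epsilon(\phi)=\rho(\bar\phi)^{-1}\phi_*$. This is trivial on a finite index normal subgroup. Hence each $\epsilon(\phi)$ commutes with the action of that subgroup, and by Zariski density with the image of $\rho$. It follows that $\epsilon$ is a representation of $\Mod_g$. On $\I_g$ it is the conjugation action.

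Let $Q\subset Y$ be a one-holed torus, with complement $\Sigma$. Then $P\in\PP(\Sigma)$ lies over a nonseparating simple loop. By Lemma \ref{cover}, $[P]$ is in the image of a linear map $A:H_1(\Sigma;\Q)\to U$. This map is determined by its values on simple loops, so $\phi_*A=A\bar\phi$ whenever $\phi$ preserves $Q$. Zariski density then gives $\rho(\bar\phi)A=A\bar\phi$ for the same $\phi$. Thus $\epsilon(\phi)[P]=[P]$ whenever $\phi$ preserves a one-holed torus in $Y$.

Such elements generate $\Mod_g$. Indeed, we may take $Y$ to be a neighborhood of a chain $m_1,l_1,e_1$ of Lickorish curves, where $m_1,l_1$ fill the first handle and $e_1$ joins it to the second. All Lickorish twists other than $T_{e_1}$ preserve a neighborhood of $m_1\cup l_1$, and $T_{e_1}$ preserves a neighborhood of $l_1\cup e_1$. So $[P]$ is fixed by $\epsilon$, and in particular by $\I_g$.
\end{proof}

\subsection{A nonvanishing lemma for determinants}\label{s:det}

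Fix a linear map $\alpha:\wedge^3H\to H$ that vanishes on $\omega\wedge H$, a set $I\subset\{1,\dots,g-2\}$, and rational numbers $\mu_j$ for $j\in I$. For a symplectic basis $c_0,h_0,\dots,c_{g-1},h_{g-1}$, let $H_j$ be the span of $c_j,h_j$, and define
\begin{equation}\label{vj}
\omega_j=\sum_{i<j}c_i\wedge h_i,\qquad v_j=\alpha(c_j\wedge\omega_j)+\mu_jc_j,\qquad D_I=\det\big(\langle v_j,h_i\rangle\big)_{i,j\in I}.
\end{equation}
We view $D_I$ as a polynomial on the irreducible variety $\mathcal B\cong\Sp_{2g}(\mathbb C)$ of complex symplectic bases, with $D_\emptyset=1$.

\begin{lem}\label{det}
If every $\mu_j$ is nonzero, then $D_I$ is not identically zero. Consequently, any finitely many such determinants are simultaneously nonzero at some symplectic basis of $H_\Z$.
\end{lem}
\begin{proof}
The second statement follows from the first, since $\Sp_{2g}(\Z)$ is Zariski dense. Suppose that the first fails, and take a minimal $J\subset I$ with $D_J\equiv0$. We work on the dense open set where $D_{J\setminus\{j\}}\ne0$ for all $j\in J$. There the matrix $M=(\langle v_j,h_i\rangle)_{i,j\in J}$ has corank one, and its right and left null vectors $x$ and $y$ have no zero entries.

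We will move the basis by transvections $\xi\mapsto\xi+t\langle\xi,z\rangle z$. Such a transvection fixes $\omega_i$ if $z$ lies in $\bigoplus_{l<i}H_l$ or in $\bigoplus_{l\ge i}H_l$. Also $c_i\wedge\omega_i=c_i\wedge\omega_{i+1}$. So $v_i$ is unchanged whenever $c_i$ and one of $\omega_i,\omega_{i+1}$ are fixed.

\medskip\noindent{\bf\boldmath Step 1: the vector $v=\sum_{j\in J}x_jv_j$ is zero.}
By definition $v$ is orthogonal to $h_j$ for $j\in J$. Fix $j\in J$ and an interval of indices outside $J$ that is adjacent to $j$, possibly empty. Let $e$ lie in the sum of the $H_l$ over this interval, and take $z=c_j+e$. The transvection along $z$ changes no $v_i$ with $i\in J$. Among the $h_i$ with $i\in J$ it changes only $h_j$, by $\pm tz$. The adjugate of $M$ is a nonzero multiple of $xy^{\mathsf T}$, so the derivative of $D_J$ in $t$ is a nonzero multiple of $y_j\langle v,z\rangle$. Hence $\langle v,c_j+e\rangle=0$. These vectors, together with the $h_j$ for $j\in J$, span the whole space. So $v=0$.

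\medskip\noindent{\bf\boldmath Step 2: the span $W$ of the $v_j$, $j\in J$, does not depend on the basis.}
By Step 1, $W$ has dimension $|J|-1$ and is spanned by any $|J|-1$ of the $v_j$. A transvection along $c_i$ or along $c_i+c_{i+1}$ changes no $v_j$, and a transvection along $h_i$ changes at most one. So $W$, as a rational map from $\mathcal B$ to a Grassmannian, is invariant under these one-parameter groups of changes of basis. They generate $\Sp_{2g}(\mathbb C)$, so $W$ is constant.

\medskip\noindent{\bf Step 3: a contradiction.}
Let $\beta$ be a nonzero linear form that vanishes on $W$, and fix $j\in J$. Then $\beta(v_j)=0$ for every basis. Choose a basis with $\beta(c_j)\neq0$, and average over all permutations of the $g-1$ pairs $(c_i,h_i)$ with $i\ne j$. The average of $c_j\wedge\omega_j$ is $\frac j{g-1}c_j\wedge\omega$, which $\alpha$ kills. We obtain $\mu_j\beta(c_j)=0$, which is false.
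\end{proof}

\subsection{A nonsplitting lemma in genus two}\label{s:two}

In this subsection $\Sigma$ has genus two. Put $\pi=\pi_1(C,y)$, $V_\Z=H_1(C;\Z)$ and $V=V_\Z\otimes\Q$. Choose a Weierstrass point $w$ continuously over $\T_2$; this choice is $\I_2$-invariant. The class $y-w\in\Pic^0$ induces a homomorphism
\[
\AJ:\I(C,y)\to V_\Z ,
\]
which restricts to the abelianization on $\pi$. It is $\Mod(C,y)$-equivariant, because $2(y-w)=2y-K$. A separating twist commutes with a mapping class acting as $-1$ on $V$, so $\AJ$ vanishes on separating twists.

Let $s\subset\Sigma$ be a curve that cuts $C$ into one-holed tori $C_1$ and $C_2$, with $y\in C_2$. Let $V=V_1\oplus V_2$ be the corresponding splitting. Put
\[
G_s=\PP(\Sigma)\rtimes\langle T_s\rangle<\I(\Sigma),\qquad \overline G_s=\pi\rtimes\langle T_s\rangle<\I(C,y).
\]
We call the projection of either group to $\langle T_s\rangle\cong\Z$ the \emph{exponent}. The group $G_s$ is the fundamental group of a closed oriented aspherical $4$-manifold, namely the vertical unit tangent bundle of the mapping torus of $T_s$ on $C$.

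\begin{lem}\label{two}
Let $\Gamma_1<\I(\Sigma)$ have finite index, and let $f:\Gamma_1\to V_\Z$ be a homomorphism that vanishes on separating twists. Let $A\in\operatorname{End}(V)$ be given by Lemma \ref{cover}. Let $B_s$ be the finite cover of the above $4$-manifold with group $G_s\cap\Gamma_1$. Suppose that for every $s$ there are

(a) a closed connected oriented $4$-manifold $Z$ with a map $Z\to B_s$ of nonzero degree, and

(b) a homomorphism $\psi:\pi_1(Z)\to\overline G_s$ such that $\AJ\circ\,\psi$ and the exponent of $\psi$ are the pullbacks from $B_s$ of $f$ and of the exponent.

\noindent Then $A$ is one of the scalars $0,1,-1$.
\end{lem}
\begin{proof}
Assume that $A\neq0$. Let $\gamma_i\pi$ be the lower central series and $\p_i=(\gamma_i\pi/\gamma_{i+1}\pi)\otimes\Q$. By \cite{Labute}, $\bigoplus\p_i$ is the free Lie algebra on $V$ modulo the symplectic element $\omega_V$. In particular $\p_2=\wedge^2V/\Q\omega_V$.

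\medskip\noindent{\bf\boldmath Step 1: descending from $Z$.}
The map $\AJ$ and the exponent make $\overline G_s$ an extension of $V_\Z\times\Z$ by $\gamma_2\pi$. Push it forward to an extension $\mathcal N$ with abelian kernel $\mathfrak a=(\gamma_2\pi/\gamma_4\pi)\otimes\Q$. Its pullback along $f$ and the exponent has a class in $H^2(B_s;\mathfrak a)$, and this class vanishes on $Z$ by (b). By Poincar\'e duality, a map of nonzero degree is injective on cohomology with coefficients in any local system of rational vector spaces. So there is a homomorphism
\[
\sigma:G_s\cap\Gamma_1\to\mathcal N
\]
lifting $f$ and the exponent.

\medskip\noindent{\bf\boldmath Step 2: commuting elements of $\mathcal N$.}
Orient $s$ so that $T_s$ acts trivially on $\pi_1(C_2)$ and as conjugation by $s$ on $\pi_1(C_1)$. Let $\varsigma\in\p_2$ be the class of $s$; it is nonzero. The kernel of $\mathcal N\to V_\Z$ is $\mathfrak a\times\langle T_s\rangle$. Let $\ell$ be the projection of this kernel to $\p_2$, which is a conjugation invariant homomorphism.

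Let $e$ be an element of this kernel with exponent $k$. Suppose that $e$ commutes with an element of exponent $0$ whose image $x=x_1+x_2\in V_1\oplus V_2$ is nonzero. Their commutator is
\[
[\ell(e),x]+k[\varsigma,x_1]=0\in\p_3 .
\]
The kernel of the bracket $\p_2\otimes V\to\p_3$ is the image of $\wedge^3V$ given by the Jacobi identity. As $\dim V=4$, a nonzero element of $\wedge^3V$ has the form $e_1\wedge e_2\wedge e_3$, and the three products $e_i\wedge e_j$ are independent modulo $\omega_V$. So every nonzero tensor in that kernel has rank $3$. It follows that $\ell(e)\otimes x+k\varsigma\otimes x_1=0$. If $k=0$, then $\ell(e)=0$. If $k\ne0$, then
\begin{equation}\label{sides}
\text{either}\quad x\in V_1\text{ and }\ell(e)=-k\varsigma,\qquad\text{or}\quad x\in V_2\text{ and }\ell(e)=0 .
\end{equation}

Take $C'$ as in Lemma \ref{cover}, so that $\pi_1(C')$ lies in the image of $\PP(\Sigma)\cap\Gamma_1$. The powers of $T_\partial$ are central and $A\neq0$, so $\ell\sigma$ kills those that lie in $\Gamma_1$. Thus $\ell\sigma$ is well defined on the kernel of $f$ in $\pi_1(C')$, and $\ell\sigma([a,b])=f(a)\wedge f(b)$.

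\medskip\noindent{\bf\boldmath Step 3: $A$ is a scalar.}
Let $t_2=T_s$, and let $t_1$ be the twist about the parallel copy of $s$ on the other side of $y$. Then $t_i$ commutes with the disk pushes along $\pi_1(C_i)$, and $t_2t_1^{-1}\in\PP(\Sigma)$ lies over $s\in\pi$. Fix a sufficiently divisible $k$. For each component $Y$ of $\varpi^{-1}(C_i)$, a $\PP(\Sigma)$-conjugate $t_Y\in\Gamma_1$ of $t_i^k$ commutes with the pushes along $\pi_1(Y)$. We have $f(t_Y)=0$, and $\ell\sigma(t_Y)$ depends only on $Y$.

By \eqref{sides}, the subspace $f(H_1(Y;\Q))$ lies in $V_1$ or in $V_2$. It contains $AV_i$, because $Y$ contains a lift of each simple closed curve in $C_i$. So for every $s$ we have $AV_1\subset V_1$ or $AV_1\subset V_1^\perp$. The planes $V_1$ that occur are Zariski dense in the irreducible variety of symplectic planes. Hence one of the two alternatives holds for all symplectic planes. The second would give $A=0$. So $A$ preserves every symplectic plane, and $A$ is a scalar $\lambda\ne0$.

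It follows that $f(H_1(Y;\Q))\subset V_i$ for all $s$ and all $Y$ over $C_i$. Let $\tilde s$ be a lift of $s$ of degree $n$, lying between $Y$ over $C_1$ and $Y'$ over $C_2$. With suitable base points, $t_{Y'}t_Y^{-1}$ lies over $\tilde s^{\,k/n}$. Then $f(\tilde s)=0$, and \eqref{sides} gives
\begin{equation}\label{bdry}
\ell\sigma(\tilde s)=n\varsigma .
\end{equation}

\medskip\noindent{\bf\boldmath Step 4: $\lambda^2=1$.}
Let $Y$ lie over $C_1$. The map $\eta=f-\lambda\varpi_*$ sends $H_1(Y;\Q)$ into $V_1$. By Lemma \ref{cover} and Zariski density, some $\phi\in\Mod(C,y)$ leaves $\eta$ invariant and satisfies $\phi V_1\cap V_1=0$. Step 3 for the curve $\phi(s)$ shows that $\eta$ also sends $H_1(Y;\Q)$ into $\phi V_1$. So $f=\lambda\varpi_*$ on $H_1(Y;\Q)$.

In $\pi_1(Y)$, the product of the boundary loops is a product of commutators $\prod[a_i,b_i]$. Let $N$ be the degree of $Y\to C_1$. Reading this relation in $\p_2$ gives $N\varsigma=\sum\varpi_*a_i\wedge\varpi_*b_i$. Applying $\ell\sigma$ to it and using \eqref{bdry} gives $N\varsigma=\lambda^2\sum\varpi_*a_i\wedge\varpi_*b_i$. Therefore $\lambda^2=1$.
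\end{proof}

\subsection{Degenerating to a chain}\label{s:chain}

Represent a symplectic basis $c_0,h_0,\dots,c_{g-1},h_{g-1}$ of $H_\Z$ by curves in standard position. Choose separating curves $\delta_1,\dots,\delta_{g-1}$ that cut $S$ into genus one pieces $\Sigma_0,\dots,\Sigma_{g-1}$, ordered from left to right, with $c_j,h_j\subset\Sigma_j$ and with $\delta_j$ the left boundary of $\Sigma_j$. For $1\le j\le g-2$, let $P_j$ be the bounding pair map in $\Sigma_j$ that pushes $\delta_j$ once around $c_j$. We fix the sign of $\tau$ so that $\tau(P_j)=c_j\wedge\omega_j$.

Let $\Delta$ be a set of curves $\delta_j$. In Fenchel--Nielsen coordinates, allow the lengths of these curves to be zero while keeping their twist parameters. This gives a contractible manifold with corners $\widehat\T\supset\T_g$. The stabilizer of $\Delta$ acts on it properly discontinuously, and it carries a family of stable curves that is locally pulled back from a Kuranishi family; see \cite[Chapter XV]{ACG}. Let $\T_\Delta\subset\widehat\T$ be the contractible corner where all lengths in $\Delta$ vanish. The curves over $\T_\Delta$ are chains of smooth components.

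We recall the standard properties of line bundles on curves of compact type, as used in \cite{EH}. Assign degrees to the components of the chain, with total $d$. The line bundles of this multidegree form a principal $\TT$-bundle over $\widehat\T$ that extends $\Pic^d$, and $h^0$ is upper semicontinuous on its total space. Over $\T_\Delta$, a line bundle is determined by its restrictions to the components, and $\TT$ is the product of their Jacobians.

Put
\[
m=\frac d{g-1}.
\]
Twisting the $d$-th power of the dualizing sheaf by components extends $dK$ to a section $K_d$ over $\widehat\T$ with $2g-2$ times the chosen multidegree. Consider a component $Y$ with left node $p$ and right node $q$. Let $g_-,d_-$ (resp.\ $g_+,d_+$) be the total genus and degree to its left (resp.\ right). Then
\begin{equation}\label{Kd}
K_d|_Y=dK_Y+(2g-2)\big((mg_--d_-)\,p+(mg_+-d_+)\,q\big).
\end{equation}
Indeed, before twisting the coefficient of $p$ is $d$, and the twist moves $d(2g_--1)-(2g-2)d_-$ units of degree across $p$. The same holds at $q$.

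Now let $\Gamma<\I_g$ have finite index and let $L$ be a $\Gamma$-family of degree $d$. Define $u:\Gamma\to H$ so that $(2g-2)u$ is induced by the map $(2g-2)L-dK:\T_g/\Gamma\to\TT$. Let $\alpha$ be the linear map that Proposition \ref{BP} attaches to $u$. Neither depends on the chain.

Let $G<\Gamma$ fix each curve of $\Delta$, and let $R$ be a $G$-equivariant choice of a line bundle of the chosen multidegree over $\T_\Delta$. Define $\nu:G\to H$ so that $(2g-2)\nu$ is induced by $K_d-(2g-2)R:\T_\Delta/G\to\TT$, and put
\[
\Theta=u+\nu:G\to H .
\]
Suppose that $\Sigma_j$ degenerates to an elliptic component $E_j$ with nodes $p_j,q_j$, and that $R|_{E_j}=ap_j+bq_j$. By \eqref{Kd}, the restriction of $K_d-(2g-2)R$ to $E_j$ is $(2g-2)\mu_j(p_j-q_j)$, where
\begin{equation}\label{mu}
\mu_j=mj-d_--a .
\end{equation}
In our applications, the restriction of $R$ to each component depends only on that pointed component. Then $\nu(P_j)=\mu_jc_j$, so $\Theta(P_j)$ is the vector $v_j$ of \eqref{vj}.

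\begin{lem}\label{limit}
Suppose that $h^0(L(X))>r$ for all $X$. Let $B$ be a closed manifold with a map to $\T_\Delta/G$, and let $\mathcal U$ be an open neighborhood of
\[
\{(b,\xi)\in B\times\TT: h^0(R(b)+\xi)>r\}.
\]
Then there is a smooth map $F:B\to\TT$ whose graph lies in $\mathcal U$ and which induces $\Theta$ on $\pi_1(B)$.
\end{lem}
\begin{proof}
Using a collar, extend the given map to $X:B\times[0,1]\to\widehat\T/G$, with $X(b,t)$ a smooth curve for $t>0$. Extend $R$ over $B\times[0,1]$ by homotopy lifting. For $t>0$ put $F_t(b)=L(X(b,t))-R(b,t)$. The set of $(b,t,\xi)$ with $h^0(R(b,t)+\xi)>r$ is compact. So the graph of $F_t$ lies in $\mathcal U$ for small $t$. Moreover
\[
(2g-2)F_t=\big((2g-2)L-dK\big)+\big(K_d-(2g-2)R\big),
\]
and the last term extends continuously to $t=0$. Hence $F_t$ induces $\Theta$. Take $F$ to be a close smooth approximation of $F_t$.
\end{proof}

The group $G$ is torsion-free, so $\T_\Delta/G$ is a $K(G,1)$. To apply the lemma we only have to specify a homomorphism $\pi_1(B)\to G$.

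\subsection{Proof of Theorem \ref{main}}

We will use two elementary facts about an elliptic curve. A section of a degree $0$ bundle that vanishes at a point is zero. A section of a degree $1$ bundle that vanishes at $p$ is zero, unless the bundle is $\mathcal O(p)$. For $\xi\in\TT$, we write $\xi_j$ for its component in the Jacobian of $E_j$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
There is nothing to prove if $d<0$ or $d>2g-2$. Replacing $L$ by $K-L$ and using Serre duality, we may assume that $1\le d\le g-1$.

\medskip\noindent{\bf\boldmath Case 1: $d=g-1$.}
Suppose that $h^0(L(X))>1$ for all $X$. Let $\Delta$ consist of all the $\delta_j$, and use the multidegree $(0,1,\dots,1)$. Let $R$ restrict to $0$ on $E_0$, to $q_j$ on $E_j$ for $1\le j\le g-2$, and to $p_{g-1}$ on $E_{g-1}$. By \eqref{mu}, $\mu_j=1$ for $1\le j\le g-2$. Use Lemma \ref{det} to choose the basis so that $D_{\{1,\dots,g-2\}}\ne0$.

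If $\xi_j\neq0$ for $1\le j\le g-2$, then a section of $R+\xi$ that vanishes on $E_{g-1}$ vanishes successively on $E_{g-2},\dots,E_0$. So $h^0(R+\xi)\le1$. Let $G\cong\Z^{g-2}$ be generated by powers of the $P_j$ that lie in $\Gamma$, and let $B$ be a torus with fundamental group $G$. Lemma \ref{limit} gives $F$ such that, at each point of $B$, some $\langle F,h_j\rangle\in\R/\Z$ with $1\le j\le g-2$ is within $1/4$ of $0$. But the map
\[
(\langle F,h_j\rangle)_{1\le j\le g-2}:B\to(\R/\Z)^{g-2}
\]
has nonzero degree, so it takes the value $(\frac12,\dots,\frac12)$. This is a contradiction.

\medskip\noindent{\bf\boldmath Case 2: $1\le d\le g-2$.}
Now $0<m<1$. Suppose that $h^0(L(X))>0$ for all $X$. Take $\Delta=\{\delta_2,\dots,\delta_{g-1}\}$ and $\Sigma=\Sigma_0\cup\Sigma_1$. The chain consists of a genus two curve $C$ with node $y$, followed by $E_2,\dots,E_{g-1}$. Let $R$ restrict to the Weierstrass point $w$ on $C$, to $p_j$ on $E_j$ for $2\le j\le d$, and to $0$ on the other components. Write $\xi_C$ for the component of $\xi$ in the Jacobian of $C$. Following a section from left to right, we see that
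\begin{equation}\label{eff}
h^0(R+\xi)>0\quad\Longrightarrow\quad \xi_C\in C-w\ \ \text{ or }\ \ \xi_j=0\text{ for some }2\le j\le d .
\end{equation}

Let $\Lambda\cong\Z^{d-1}$ be generated by powers of $P_2,\dots,P_d$ that lie in $\Gamma$, and put $G=(\Gamma\cap\I(\Sigma))\times\Lambda$. By \eqref{mu}, $\mu_j=(m-1)j\neq0$ for $2\le j\le d$. By \eqref{Kd}, the restriction of $K_d-(2g-2)R$ to $C$ is $(2g-2)(1-m)(y-w)$. Hence
\[
\Theta=u+(1-m)\AJ\quad\text{on }\Gamma\cap\I(\Sigma).
\]
In particular $\Theta$ vanishes on the separating twists in $\Sigma$. As an element of $\PP(\Sigma)$, the map $P_1$ pushes $y$ along a simple loop in the class $-c_1$. So $\Theta(P_1)=v_1$, with $\mu_1=m-1$.

None of $\mu_1$, $\mu_1+1$, $\mu_1-1$ is zero. By Lemma \ref{det}, we may choose the basis so that $D_{\{2,\dots,d\}}\neq0$, and so that $D_{\{1,\dots,d\}}\ne0$ with each of these three numbers in place of $\mu_1$.

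Put $\Phi(\xi)=(\langle\xi,h_j\rangle)_{2\le j\le d}$. The values of $\Theta$ have bounded denominators, and $\Phi\Theta$ embeds $\Lambda$ as a lattice in $\Q^{d-1}$. So for $\gamma$ in a finite index subgroup $\Gamma_1<\Gamma\cap\I(\Sigma)$, there is a unique $\gamma^\sharp\in\gamma\Lambda$ with $\Phi\Theta(\gamma^\sharp)=0$. The map $\gamma\mapsto\gamma^\sharp$ is a homomorphism. Let $f(\gamma)$ be the component of $\Theta(\gamma^\sharp)$ in $V=H_0\oplus H_1$. Shrinking $\Gamma_1$, we may assume that $f$ is integral. It vanishes on separating twists.

We check the remaining hypotheses of Lemma \ref{two}. Fix $s$, let $B=B_s\times(S^1)^{d-1}$, and map $\pi_1(B)=(G_s\cap\Gamma_1)\times\Lambda$ to $G$ by $(\gamma,n)\mapsto\gamma^\sharp n$. Let $C_b$ be the genus two component over $b\in B$. Since $B$ is compact, we can choose a fiberwise tubular neighborhood of the embedded curves $C_b-w$ in their Jacobians. By \eqref{eff} and Lemma \ref{limit}, there is a smooth $F:B\to\TT$ inducing $\Theta$ such that, at each $b$, either $F(b)_C$ lies in this neighborhood or some coordinate of $\Phi F(b)$ is within $1/4$ of $0$.

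The map $\Phi F:B\to(\R/\Z)^{d-1}$ is homotopic to the projection onto $(S^1)^{d-1}$ followed by a finite covering. Take a regular value close to $(\frac12,\dots,\frac12)$. Its preimage is a closed oriented $4$-manifold, homologous to a nonzero multiple of $B_s\times\{\mathrm{pt}\}$. Let $Z$ be a component that maps to $B_s$ with nonzero degree. If $d=1$, then simply $Z=B_s$.

Since $\Phi F$ is constant on $Z$, the image of $\pi_1(Z)$ lies in $(G_s\cap\Gamma_1)\times\{0\}$. So $F_C|_Z$ induces $f$. On $Z$, the map $F_C$ takes values in the tubular neighborhood. Retracting gives a continuous choice of points $x(b)\in C_b$ for $b\in Z$, with $x-w$ homotopic to $F_C$. The monodromy of the pointed curves $(C_b,x(b))$ lifts that of the curves $C_b$. It is therefore a homomorphism $\psi:\pi_1(Z)\to\overline G_s$ with the required exponent, and $\AJ\circ\,\psi=f$.

Lemma \ref{two} now shows that $A$ is a scalar $\lambda\in\{0,1,-1\}$, so $f(P_1)=-\lambda c_1$. On the other hand, $f(P_1)$ is the $V$-component of a vector $v_1+\sum_{j=2}^dx_jv_j$ that is orthogonal to $h_2,\dots,h_d$. Therefore
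\[
(v_1+\lambda c_1)+\sum_{j=2}^dx_jv_j
\]
is orthogonal to $h_1,\dots,h_d$. This says that $D_{\{1,\dots,d\}}=0$ with $\mu_1+\lambda$ in place of $\mu_1$, contrary to the choice of basis.
\end{proof}

\section{Finite covers of the moduli space}

In this section we prove Theorem \ref{theta}. The additional tool is that $\Gamma$ now contains powers of nonseparating twists.

\subsection{Translation to a problem about torsion sections}

\begin{lem}\label{H1}
Let $g\ge3$ and let $\Gamma'$ be a finite index normal subgroup of $\Mod_g$. Then $H^1(\Gamma';H)=0$.
\end{lem}
\begin{proof}
A cocycle $u$ restricts to a $\Gamma'$-equivariant homomorphism on $\Gamma'\cap\I_g$. The map $\alpha$ of Proposition \ref{BP} is then equivariant, since the classes $\tau(P)$ span. The representation $\wedge^3H/(\omega\wedge H)$ is irreducible and different from $H$, so $\alpha=0$.

Let $\gamma\in\Gamma'\cap\I_g$, let $c$ be a nonseparating curve, and let $k$ be the index of $\Gamma'$. For $g\ge3$, any two homologous nonseparating curves are joined by a sequence of curves in which consecutive ones form a bounding pair \cite{Putman}. So $T_{\gamma(c)}^kT_c^{-k}$ is a product of $k$-th powers of bounding pair maps, and
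\[
0=u(\gamma T_c^k\gamma^{-1}T_c^{-k})=(1-T_c^k)u(\gamma).
\]
This holds for every $c$, so $u(\gamma)=0$. Lemma \ref{super} now applies to the extension of $\Q$ by $H$ defined by $u$. This extension splits over a finite index subgroup, and hence over $\Gamma'$ by transfer.
\end{proof}

Let $L$ be as in Theorem \ref{theta}. Choose a torsion-free $\Gamma'<\Gamma$ that is normal of finite index in $\Mod_g$ and fixes all theta characteristics. Subtract a theta characteristic from $L$ and lift the result to a map $\T_g\to H_\R$. The lift is $\Gamma'$-equivariant up to a cocycle with values in $H_\Z$. By Lemma \ref{H1}, it becomes equivariant after subtracting a rational vector. So we can write
\begin{equation}\label{split}
L=L_0+\sigma,
\end{equation}
where $L_0$ is a theta characteristic plus a constant torsion point of $\TT$, and $\sigma:\T_g\to H_\R$ is continuous and $\Gamma'$-equivariant.

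This decomposition is unique, because two choices of $\sigma$ differ by a constant vector fixed by $\Gamma'$. Hence $L_0$ and $\sigma$ are $\Gamma$-equivariant, and $L_0+t\sigma$ is a homotopy of $\Gamma$-families. It remains to identify $L_0$.

\subsection{The proof of Theorem \ref{theta}}

Consider a chain of $g$ elliptic curves with multidegree $(0,1,\dots,1)$. Let $R$ restrict to $0$ on $E_0$ and to $p_j$ on $E_j$ for $j\ge1$. The computation behind \eqref{Kd} shows that $2R$ is the limit of $K$. Square roots form a covering space of $\widehat\T$, so $R$ is the limit of a theta characteristic $\kappa_\Delta$. Following a section from left to right gives
\begin{equation}\label{van}
h^0(R+\xi)=0\quad\text{if }\xi_j\neq0\text{ for all }0\le j\le g-1 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{theta}]
Suppose that $L_0$ is not an odd theta characteristic.

\medskip\noindent{\bf\boldmath Step 1: for some chain, $L_0=\kappa_\Delta+\xi$ with every $\xi_j\ne0$.}
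If $2L_0\neq K$, write $2L_0-K=x/n$ with $x\in H_\Z$ primitive and $n>1$. Choose the basis so that $x=c_0+\dots+c_{g-1}$. Then $2\xi_j\ne0$ for all $j$.

Otherwise $L_0$ is an even theta characteristic. Take any chain and a $2$-torsion point $\xi$ with every $\xi_j\neq0$. By \eqref{van} and semicontinuity, $\kappa_\Delta+\xi$ is even. The group $\Mod_g$ is transitive on even theta characteristics, so a translate of this chain works.

\medskip\noindent{\bf Step 2: a covering argument.}
Lift $\xi$ to $H$, and choose $a_j\in\{c_j,h_j\}$ with $\langle\xi_j,a_j\rangle\notin\Z$. Let $G\cong\Z^g$ be generated by powers $T_{a_j}^k\in\Gamma'$. Let $T_{a_j}^k$ act on $\R^g$ by adding $k$ to the coordinate $t_j$. For $t\in\R^g$, define a norm on $H_j\otimes\R$ by
\[
\|z\|_t=|T_{a_j}^{-t_j}z| .
\]
Here $T_{a_j}^{t_j}$ is the one-parameter group of transvections, and $c_j,h_j$ is orthonormal for $|\cdot|$. This family of norms is $G$-invariant, and every nonzero lattice vector has norm at least $1$.

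Apply the compactness argument of Lemma \ref{limit} over $\R^g/G$, with $\kappa_\Delta$ as the extension of $R$. By \eqref{split} and \eqref{van}, there is a $G$-equivariant map $X:\R^g\to\T_g$ such that the closed sets
\[
Z_j=\{t:\ \|\xi_j+\sigma_j(X(t))-n\|_t\le\tfrac14\text{ for some }n\in H_j\cap H_\Z\}
\]
cover $\R^g$. By periodicity, $\|\sigma_j(X(t))\|_t$ is bounded. On a component of $Z_j$ the vector $n$ is constant, so $z=\xi_j-n$ is constant and $\|z\|_t$ is bounded independently of the component. But $T_{a_j}^{-t_j}z=z\pm t_j\langle z,a_j\rangle a_j$, and $|\langle z,a_j\rangle|$ is at least the distance from $\langle\xi_j,a_j\rangle$ to $\Z$. So $t_j$ varies by a uniformly bounded amount on each component of $Z_j$.

In a large cube, no component of $Z_j$ joins the two faces normal to the $t_j$-axis. These faces are then separated by a closed set disjoint from $Z_j$. By the Brouwer fixed point theorem, $g$ closed sets that separate the $g$ pairs of opposite faces have a common point; see \cite[Chapter IV]{HW}. That point lies in no $Z_j$, which is a contradiction. So $L_0$ is an odd theta characteristic.
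\end{proof}

\end{document}
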